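\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{compare}{Comparison Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Two barriers for the compact support property]
{Two barriers for the compact support property of measure-valued processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Engl\"ander and Pinsky on the
compact support property for the measure-valued process associated with
\[
u_t=Lu+\beta u-\alpha u^p\ \ \text{in}\ R^d\times(0,\infty),\ \ p\in(1,2].
\]
When the diffusion matrix is of order $(1+|x|)^m$, $m\in[0,2]$, the theorem
identifies $\exp(-|x|^{2-m})$ as the critical rate of decay for $\alpha$.
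Each half of it is obtained by comparing the solutions in the log-Laplace
equation with one explicit function. No uniqueness theory for the Cauchy
problem, explosion criterion or occupation time formula is needed.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The support of a measure-valued process can reach infinity in finite time if
its branching is too weak far from the origin. The main theorem of
Engl\"ander and Pinsky \cite[Theorem 1]{EP06} says how weak, in terms of the
speed of the underlying motion. The aim of this note is to prove that theorem
directly from the definition of the process.

We first fix the setting, which is that of \cite{EP06}. Let
\[
L=\frac12\sum_{i,j=1}^d a_{i,j}(x)\frac{\partial^2}{\partial x_i\partial x_j},
\]
where $a=\{a_{i,j}\}$ is symmetric and positive definite. The functions
$a_{i,j},\alpha,\beta$ are locally H\"older continuous on $R^d$, with
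$\alpha>0$ and $\beta$ bounded from above, and $p\in(1,2]$. Write
\[
\mathcal Hu=u_t-Lu-\beta u+\alpha u^p,\qquad B=\max(0,\sup\beta).
\]
For $f\in C_c^+(R^d)$, that is, $f$ continuous, nonnegative and compactly
supported, let $u_f$ be the minimal nonnegative classical solution of
\begin{equation}\label{cauchy}
\mathcal Hu=0\ \ \text{in}\ R^d\times(0,\infty),\qquad u(\cdot,0)=f.
\end{equation}
The measure-valued process $X(t)$ is the right-continuous Markov process on
the finite measures on $R^d$ which satisfies the log-Laplace equation
\begin{equation}\label{laplace}
E_\mu\exp(-\langle f,X(t)\rangle)=\exp(-\langle u_f(\cdot,t),\mu\rangle),
\qquad f\in C_c^+(R^d),
\end{equation}
for every finite initial measure $\mu$ (see \cite{D93,EP99}). We use nothing
about $X$ beyond this description. Put
\[
S_t=\bigcup_{0\le s\le t}\supp X(s).
\]

\begin{definition}
For a compactly supported initial measure $\mu$, the \emph{compact support
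property} is the statement that $P_\mu(S_t\ \text{is bounded})=1$ for every
$t\ge0$.
\end{definition}

\begin{theorem}[Engl\"ander and Pinsky]\label{main}
Suppose that, for some $m\in[0,2]$ and $C_0>0$,
\begin{equation}\label{ell}
C_0^{-1}(1+|x|)^m|\nu|^2\le a(x)\nu\cdot\nu\le C_0(1+|x|)^m|\nu|^2,
\qquad x,\nu\in R^d.
\end{equation}
Let $\mu$ be a nonzero, compactly supported, finite measure.
\begin{enumerate}
\item If
\[
\alpha(x)\ge C_1\exp(-C_2|x|^{2-m})
\]
with $C_1,C_2>0$, then the compact support property holds.
\item If
\[
\alpha(x)\le C\exp(-|x|^{2-m+\epsilon})\quad\text{and}\quad
\beta(x)\ge-C(1+|x|)^{2-m+2\delta}
\]
with $C,\epsilon>0$ and $\delta<\epsilon$, then the compact support property
fails. In fact, $P_\mu(S_T\ \text{is bounded})<1$ for every $T>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The arXiv version of \cite{EP06} prints the bounds \eqref{ell} for the sum
$\sum a_{i,j}(x)$. They have to be understood as bounds on the quadratic form,
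since that sum controls only the direction $(1,\dots,1)$. Indeed, take
orthonormal coordinates $(\xi,\eta)$ in $R^2$ with the $\xi$-axis along
$(1,1)$, and let $2L=\partial_\xi^2+(1+\eta^2)\partial_\eta^2$,
$\alpha=e^{-\eta^2}$ and $\beta=0$. Then $\sum a_{i,j}=2$ and
$\alpha\ge e^{-|x|^2}$, but the $\eta$-marginal of $X$ falls under part (2)
with $m=2$.
\end{remark}

\begin{remark}
The proof of part (1) uses only the upper bound in \eqref{ell}. For $m=2$ it
gives more than is stated: the assumption $\inf\alpha>0$ can be relaxed to
$\alpha(x)\ge C_1\exp(-C_2\log^2(2+|x|))$. See \eqref{alpha} below.
\end{remark}

The original proof is written out for the case that $L$ is a function times
the Laplacian (see also \cite{P04}). It starts from a theorem of \cite{EP99},
by which the compact support property is equivalent to uniqueness for
\eqref{cauchy} with $f=0$. For part (1), an exponential substitution then
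reduces the problem to a test function estimate from \cite{EP03}. For
part (2), a second substitution produces a diffusion which is shown to
explode, by a time change comparison and Feller's test, and a nonuniqueness
theorem from \cite{EP03} finishes the argument. The proof below uses none of
these results and treats a general matrix $a$ directly.

For $L=\frac12\Delta$, Theorem \ref{main} goes back to \cite{EP03} (with
$\beta\ge0$ in part (2)), and Ren \cite{R04} gave a more probabilistic proof
when $\beta=0$. Recently Zhang and Zhou \cite{ZZ26} extended part (1), for
Brownian motion, to general critical and subcritical branching mechanisms.
Their argument combines weighted occupation times, elliptic blow-up solutions
and the Feynman--Kac formula.

Both of our barriers are of classical type. Supersolutions which blow up on
the boundary of a ball are due to Keller \cite{K57} and Osserman \cite{O57},
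and such blow-up solutions were applied to supports by Iscoe \cite{I88}. The
test function of \cite{EP03} is one of these, with the fixed blow-up exponent
$2/(p-1)$. We let the exponent grow with the ball, so that the same function
also supplies Gaussian decay in the interior. Our subsolution is the bump on a
moving ball which is used to propagate positivity in Krylov--Safonov theory
\cite{KS80,FS01}. We let the ball come in from infinity, with a height modeled
on the exponential weight in \cite{EP06}. The bump has compact support at each
time, and so it can be inserted in \eqref{laplace} as it stands.

\medskip

We close this section with a heuristic reading of the exponents, which plays
no part in the proof. Take $m<2$. Carrying a solution from distance $r$ to the
origin in time $t$ reduces it by a factor of roughly $\exp(-r^{2-m}/t)$. On
the other hand, the absorption is harmless only up to heights of order
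$\alpha^{-1/(p-1)}$. In part (1) these heights are too small to offset the
loss when $t$ is small. In part (2) they offset it even for $t=r^{-\delta}$,
when the factor is $\exp(-r^{2-m+\delta})$. Killing at rate $r^{2-m+2\delta}$
over this time costs a factor of the same order, which accounts for the
assumption on $\beta$.

\section{Proof of Theorem \ref{main}}

We need the weak maximum principle on bounded sets, in the following standard
form.

\begin{compare}
Let $Q$ be a bounded, relatively open subset of $R^d\times(t_0,t_1]$. Let
$v,w\in C^{2,1}(Q)$ be nonnegative, with $\mathcal Hv\le0\le\mathcal Hw$ in
$Q$. If $\limsup(v-w)\le0$ at every point of $\overline Q\setminus Q$, then
$v\le w$ in $Q$.
\end{compare}

\begin{proof}
Let $g=v-w$. If the claim fails, then $e^{-(B+1)t}g$ attains a positive
maximum at a point of $Q$. At that point $g_t\ge(B+1)g$, $Lg\le0$ and
$v^p>w^p$. Hence $\mathcal Hv-\mathcal Hw\ge(B+1-\beta)g>0$, a contradiction.
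\end{proof}

\begin{proof}[Proof of part (1)]
We measure distance on the scale of the motion. Let
\[
h(x)=(1+|x|^2)^{1/2},\qquad \rho(x)=1+\int_1^{h(x)}s^{-m/2}\,ds.
\]
The function $\rho$ is smooth and radial, and increases to infinity with
$|x|$. Since $\rho\ge h^{1-m/2}$, the assumption on $\alpha$ implies
\begin{equation}\label{alpha}
\alpha\ge C_1\exp(-C_2\rho^2).
\end{equation}
We have $\nabla\rho=h^{-1-m/2}x$ and, as matrices,
$D^2\rho\le h^{-1-m/2}I$ and $a\le2C_0h^mI$. Therefore, with $\Lambda=2dC_0$,
\begin{equation}\label{rho}
a\nabla\rho\cdot\nabla\rho\le\Lambda,\qquad L\rho\le\Lambda.
\end{equation}

Fix
\[
N=\frac{9C_2+2}{p-1},\qquad T=\frac1{4\Lambda N^2}.
\]
For $R\ge1$, let $k=NR^2$ and $K=4\Lambda N^2R^2$. On the ball
$G=\{\rho<3R\}$, put $z=3-\rho/R\in(0,3)$ and define
\[
w(x,t)=A\,e^{(K+B)t}z^{-k},\qquad\text{where}\ \
A^{p-1}=\frac K{C_1}e^{9C_2R^2}.
\]
By \eqref{rho}, and because $k\ge k/R=NR\ge1$,
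\[
L(z^{-k})=\Big(\frac kR\,z\,L\rho
+\frac{k(k+1)}{2R^2}\,a\nabla\rho\cdot\nabla\rho\Big)z^{-k-2}\le Kz^{-k-2}.
\]
By \eqref{alpha}, $\alpha w^{p-1}\ge Kz^{-k(p-1)}$ for $t\ge0$. Consequently,
\[
\mathcal Hw\ge K\big(1-z^{-2}+z^{-k(p-1)}\big)w\ge0
\quad\text{in}\ G\times[0,\infty).
\]
The last inequality is clear if $z\ge1$, and follows from $k(p-1)\ge2$ if
$z<1$. Once $R$ is large, $z\ge e$ on $\supp\mu$. Since $KT=R^2$ and
$N\ge\frac{9C_2}{p-1}+2$, we obtain
\begin{equation}\label{small}
\sup_{x\in\supp\mu}w(x,T)\le(K/C_1)^{1/(p-1)}e^{BT-R^2}\longrightarrow0
\quad\text{as}\ R\to\infty.
\end{equation}

Now set $w=\infty$ for $x\notin G$, and let $s\ge0$. If $f\in C_c^+(R^d)$ and
$f\le w(\cdot,s)$, then the Comparison Lemma on $G\times(0,t]$ gives
$u_f(\cdot,t)\le w(\cdot,s+t)$, because $w$ blows up at $\partial G$. Letting
$f$ increase to $w(\cdot,s)$ in \eqref{laplace}, we find that for every finite
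measure $\mu'$,
\[
E_{\mu'}\exp(-\langle w(\cdot,s),X(t)\rangle)
\ge\exp(-\langle w(\cdot,s+t),\mu'\rangle).
\]
By the Markov property,
\[
M_t=\exp(-\langle w(\cdot,T-t),X(t)\rangle),\qquad 0\le t\le T,
\]
is thus a submartingale. It takes values in $[0,1]$ and vanishes whenever
$X(t)$ charges $G^c$. Given a finite set $F\subset[0,T]$, stop $M$ at the
first $t\in F$ at which $X(t)$ charges $G^c$, or at $T$ if there is none.
Optional stopping yields
\[
P_\mu\big(X(t)(G^c)=0\ \text{for all}\ t\in F\big)\ge E_\mu M_0.
\]
Let $F$ increase to a countable dense subset of $[0,T]$ containing $T$. By
right-continuity,
\[
P_\mu(S_T\subset\overline G)\ge\exp(-\langle w(\cdot,T),\mu\rangle).
\]
By \eqref{small}, the right side tends to $1$ as $R\to\infty$, so $S_T$ is
almost surely bounded. In particular, $X(T)$ has compact support. As $T$ does
not depend on $\mu$, the Markov property at the times $T,2T,\dots$ shows that
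$S_t$ is almost surely bounded for every $t$.
\end{proof}

\begin{proof}[Proof of part (2)]
Increasing $\delta$ weakens the assumption on $\beta$, so we may suppose that
$0<\delta<\epsilon$. Fix $T>0$, a point $x_0\in\supp\mu$ and a unit vector
$e_1$. For $0<t\le T$, let
\[
r=r(t)=(T/t)^{1/\delta},\qquad
y=\frac{x-x_0-2(r-1)e_1}{r},\qquad \psi(x,t)=1-|y|^2.
\]
Then $r\ge1$ and $r'/r=-r^\delta/(\delta T)$. The set
$D_t=\{x:\psi(x,t)>0\}$ is a ball of radius $r$, and $D_T$ is the unit ball
about $x_0$. On $D_t$ we have $r-2\le|x-x_0|\le3r$, and hence, with
$\gamma=4+|x_0|$,
\begin{equation}\label{scale}
\gamma^{-1}r\le1+|x|\le\gamma r.
\end{equation}

The following estimates hold for $x\in D_t$, with positive constants $c_i$
independent of $x$ and $t$. Differentiating, we get
\[
\psi_t=2\frac{r'}r\,y\cdot(y+2e_1),\qquad
\nabla\psi=-\frac{2y}r,\qquad L\psi=-\frac{\tr a}{r^2}.
\]
From \eqref{ell}, \eqref{scale} and $r^{m-2}\le r^\delta$, it follows that
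\[
a\nabla\psi\cdot\nabla\psi\ge c_1r^{m-2}(1-\psi),\qquad
2(\psi_t-L\psi)\le c_2r^\delta.
\]
Thus
\[
\begin{aligned}
(\partial_t-L)\psi^2&=2\psi(\psi_t-L\psi)-a\nabla\psi\cdot\nabla\psi\\
&\le(c_1+c_2)r^\delta\psi-c_1r^{m-2}
\le\frac{(c_1+c_2)^2}{4c_1}\,r^{2-m+2\delta}\psi^2,
\end{aligned}
\]
the last step being the arithmetic-geometric mean inequality. By
\eqref{scale}, $1-\beta$ is also at most a constant times $r^{2-m+2\delta}$.
Writing $q=2-m+\delta$, we arrive at
\begin{equation}\label{bump}
(\partial_t-L-\beta+1)\psi^2\le c_3r^{q+\delta}\psi^2.
\end{equation}

Define
\[
v(x,t)=\theta\exp(\lambda r^q)\max(\psi,0)^2,\qquad
\text{where}\ \ \lambda=c_3\delta T/q
\]
and $\theta>0$ is still to be chosen. Since
$(\lambda r^q)'=-c_3r^{q+\delta}$, inequality \eqref{bump} gives
$(\partial_t-L-\beta+1)v\le0$ for $x\in D_t$. Moreover, by \eqref{scale},
\[
\alpha v^{p-1}\le C\theta^{p-1}
\exp\big((p-1)\lambda\gamma^q(1+|x|)^q-|x|^{2-m+\epsilon}\big).
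\]
The exponential is bounded on $R^d$ because $q<2-m+\epsilon$. We can therefore
fix $\theta$ so small that $\alpha v^{p-1}\le1$. Then $\mathcal Hv\le0$ for
$x\in D_t$ and $0<t\le T$.

Given $n$, use \eqref{scale} to choose $s\in(0,T)$ so small that $D_s$ is
disjoint from $\{|x|\le n\}$, and let $f=v(\cdot,s)\in C_c^+(R^d)$. Apply the
Comparison Lemma to $v(x,t)$ and $u_f(x,t-s)$ on the bounded set
\[
Q=\{(x,t):s<t\le T,\ x\in D_t\}.
\]
At each point of $\overline Q\setminus Q$, either $v=0$, or $t=s$ and the two
functions agree. Hence $u_f(\cdot,T-s)\ge v(\cdot,T)$. On the event
$S_T\subset\{|x|\le n\}$ we have $\langle f,X(T-s)\rangle=0$, so
\eqref{laplace} gives
\[
P_\mu\big(S_T\subset\{|x|\le n\}\big)
\le E_\mu\exp(-\langle f,X(T-s)\rangle)
\le\exp(-\langle v(\cdot,T),\mu\rangle).
\]
The right side does not depend on $n$. It is less than $1$ because
$v(\cdot,T)$ is positive near $x_0\in\supp\mu$. Letting $n\to\infty$, we
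conclude that $P_\mu(S_T\ \text{is bounded})<1$.
\end{proof}

\end{document}
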